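# Onset of Turbulence in Coupled Maps on Hierarchical Lattices of Large Ramification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transition to turbulence of Chaté–Manneville maps with slope $r=3$ is studied analytically on finite trees of ramification $k\to\infty$. Over times equal to any fixed multiple of $k$, the critical coupling is proved to satisfy $(k+1)\gamma_c\to2/3$. Just above it, the turbulent fraction is of order $(\ln k)/k$, and the suitably rescaled order parameter jumps at the onset. The system is laminar again for $(k+1)\gamma>4/5$. The proofs treat the deterministic lattice itself, with no added noise and no closure assumption.

## I. Introduction.

Coupled map lattices are among the simplest deterministic systems in which chaos can invade a quiescent medium [1]. The minimal model of this process is due to Chaté and Manneville [2]. Coupled maps on a Cayley tree were studied in Ref. [3], and Cosenza and Tucci [4] placed the Chaté–Manneville map on trees of general ramification $k$. Their simulations gave a critical coupling $\gamma_c$ that decreases with $k$. For $k=2,\dots,5$ they found a continuous onset with exponent $\beta$ between $0.21$ and $0.28$, close to the one-dimensional value. Later simulations found discontinuous onsets on random and small-world networks [5,6], as had been seen for global coupling [7]. Windows of turbulence were reported in Refs. [5,7].

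Rigorous results concern other models. Phase transitions have been proved for specially constructed lattices [8], and escape rates have been obtained for weakly coupled maps with holes [9]. Closest to the present work, Pereira, van Strien and Tanzi [10] showed that a hub in a network of expanding circle maps follows a one-dimensional mean-field map, which may have an attracting fixed point (see also Ref. [11]). That idea is used below. In their setting, however, the poorly connected cells are uniformly expanding and act as a fixed heat bath. Here those cells are laminar most of the time, and it is the hub that makes them turbulent. I know of no published proof of the transition for the Chaté–Manneville map on a tree.

In this article the transition is located exactly in the limit of large ramification, and it is shown to be discontinuous there. The model is defined in Sec. II. Section III states and proves the result, and Sec. IV discusses its scope.

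## II. Coupled maps on highly ramified trees.

The lattice is the rooted tree with levels $0,\dots,n$, in which each cell above level $n$ has $k$ daughters. It has $N$ cells. With $\Delta$ the graph Laplacian, the dynamics is

$$x_{t+1}=(I-\gamma\Delta)f(x_t),\qquad 
f(x)=\begin{cases}3\min(x,1-x),&0\le x\le1,\\ x,&x>1,\end{cases}\tag{1}$$

where $f$ acts on each cell. This is the diffusive model of Ref. [4]. (The boundary equation is printed there without the factor $1-\gamma$. With that form, laminar states would grow without bound.) We put

$$\varepsilon=(k+1)\gamma\in(0,1),\qquad s=3(1-\varepsilon).$$

The cube $[0,3/2]^N$ is invariant. As in Ref. [5], the initial values are independent and uniform on $[0,3/2]$. The symbols $\mathbb P$ and $\mathbb E$ refer to this choice, which is the only source of randomness.

Cells at level $n$ will be called *leaves*, and cells at level $n-1$ *hubs*. A *star* is a hub together with its $k$ leaves. All stars have the same law, by symmetry, so we fix one. Let $x_t(1),\dots,x_t(k)$ be its leaves and $z_t$ its hub, and set

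$$y_t=f(z_t),\qquad H_t=\frac1k\sum_i f(x_t(i)).$$

Then

$$x_{t+1}(i)=(1-\gamma)f(x_t(i))+\gamma y_t,\tag{2}$$

$$z_{t+1}=(1-\varepsilon)y_t+\varepsilon H_t+O(\gamma),\tag{3}$$

where the last term is at most $3\gamma/2$ in absolute value.

A cell is *turbulent* if $x\le1$ and *laminar* otherwise. Let $F_t$ be the turbulent fraction of the whole tree. Following Ref. [4], we discard $T$ iterations and average over the next $T$:

$$\langle F\rangle=\frac1T\sum_{t=T+1}^{2T}\mathbb E F_t,\qquad T=\lfloor\tau/\gamma\rfloor,\qquad 
\Phi=\frac{\langle F\rangle}{\gamma\log_3(1/\gamma)}.\tag{4}$$

The unit $1/\gamma$ is the time scale on which a leaf responds to its hub.

## III. The transition to turbulence.

The result is expressed through the reduced map

$$\hat z_{t+1}=(1-\varepsilon)f(\hat z_t)+\varepsilon h_t,\qquad h_t=\tfrac54-\tfrac13\left(\tfrac23\right)^t,\qquad \hat z_0=z_0.\tag{5}$$

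A star is called *trapped* if $\hat z_t\le1$ for all $t\ge1$. Let $p=p(\varepsilon)$ be the probability of this event, and define

$$Y(h)=\frac{3(1-\varepsilon h)}{4-3\varepsilon},\qquad y_*=Y(5/4).$$

**Theorem.** *Fix $\varepsilon\in(0,1)$. In (b)–(d), $k\to\infty$ with $\tau$ fixed, and $n\ge1$ may depend on $k$ in any way.*

*(a) There are $C$ and $k_0$, depending only on $\varepsilon$, such that $\Phi\le C$ for all $k\ge k_0$, $n\ge1$ and $\tau\ge1$.*

*(b) If $\varepsilon<2/3$ or $\varepsilon>4/5$, then $\Phi\to0$ for every $\tau>0$.*

*(c) If $2/3<\varepsilon<4/5$, then $p>0$, and for small $\tau$*
$$\limsup_{k\to\infty}\left|\Phi-2p(1-y_*)\right|=O(\tau).$$
*As $\varepsilon\downarrow2/3$, $p\to2/9$ and $2p(1-y_*)\to1/3$.*

*(d) Let $2/3<\varepsilon<3/4$, and let $\tau>0$ be arbitrary. With probability tending to one, the hub is turbulent throughout $(T,2T]$ if the star is trapped, and laminar throughout if it is not. Moreover,*
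$$\liminf_{k\to\infty}\Phi\ge \frac p\tau\left\lfloor\frac{\tau}{\ln2}\right\rfloor,$$
*which exceeds $p/2$ for all $\tau\ge1$.*

Thus, on every time scale $\tau\ge1$, the onset lies at

$$\gamma_c=\frac{2/3+o(1)}{k+1},$$

and the order parameter $\Phi$ jumps there from $0$ to at least $1/9$.

We prove the theorem in steps. The symbol $o(1)$ denotes a quantity that tends to zero in probability as $k\to\infty$, uniformly in the times and cells under consideration. Constants $C$ may depend on $\varepsilon$ and $\tau$ unless stated otherwise.

### The reduced map.

The map $f$ sends the uniform law on $[0,1]$ to the uniform law on $[0,3/2]$. An uncoupled cell at time $t$ is therefore uniform on $[0,1]$ with probability $(2/3)^{t+1}$, and uniform on $(1,3/2]$ otherwise. The mean of its image under $f$ is the number $h_t$ in Eq. (5).

**Lemma 1.** *Almost surely, $\hat z_t\to5/4$ if the star is not trapped. For $\varepsilon<2/3$ and for $\varepsilon>4/5$, $p=0$. For $2/3<\varepsilon<4/5$, trapped orbits converge to $1-y_*/3$, and $p$ has the properties stated in (c).*

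*Proof.* We have $h_t>1$ for $t\ge1$. An orbit that is laminar at some time $t\ge1$ therefore stays laminar and tends to $5/4$. Each $\hat z_t$ has a density.

If $\varepsilon>4/5$, then $\hat z_{t+1}\ge\varepsilon h_t>1$ for large $t$.

If $s>2$, the points that remain in $[0,1]$ for $t$ steps have measure at most $(2/s)^t$.

If $1<s\le2$, a value $\hat z_t\le1/2$ gives
$$\hat z_{t+1}\ge s\varepsilon h_{t-1}+\varepsilon h_t\to\tfrac54\varepsilon(4-3\varepsilon)\ge\tfrac54 .$$
A trapped orbit must then eventually stay on the right branch. That branch is expanding, so there are only countably many such orbits.

Now let $2/3<\varepsilon<4/5$, so that $s<1$. For $t\ge1$ we have $\hat z_t\ge11\varepsilon/12>1/2$. Put $w_t=1-\hat z_t$. As long as $w_t\ge0$, we have $w_{t+1}=1-\varepsilon h_t-sw_t$, whose solution is

$$w_t=\frac{y_*}3+B\left(\tfrac23\right)^t+(-s)^{t-1}\left(w_1-\frac{y_*+2B}3\right),\qquad B=\frac{\varepsilon}{11-9\varepsilon}.$$

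Let $d_1$ and $d_2$ be the infima of $s^{1-t}\,[y_*/3+B(2/3)^t]$ over odd and over even $t\ge1$, respectively. Then

$$p=\mathbb P\left(-d_1\le 1-\frac{11\varepsilon}{12}-(1-\varepsilon)v-\frac{y_*+2B}{3}\le d_2\right).\tag{6}$$

Here $v=f(z_0)$ has density $4/9$ on $[0,1]$ and $10/9$ on $(1,3/2]$.

Both $d_1$ and $d_2$ are at least $y_*/3>0$. The range of $w_1$ contains $[0,4/15]$, and
$$0<\frac{y_*+2B}{3}<\frac1{12}+\frac8{57}<\frac4{15}.$$
Hence $p>0$. As $\varepsilon\downarrow2/3$, we have $y_*\to1/4$, $B\to2/15$ and $d_1,d_2\to1/12$. The condition in Eq. (6) becomes $2/5\le v\le9/10$, which has probability $2/9$. ∎

For each fixed $t$, Eq. (2) shows that a leaf follows its uncoupled orbit up to an error $O(3^t\gamma)$, unless that orbit passes this close to the discontinuity at $1$. This holds whatever the other cells do. The law of large numbers and Eq. (3) then give $H_t=h_t+o(1)$ and $z_t=\hat z_t+o(1)$.

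By a diagonal argument, we can choose $t_0=t_0(k)\to\infty$, with $t_0\le\ln k$, such that:

- the empirical law of the leaves at time $t_0$ tends in probability to the uniform law on $(1,3/2]$;
- $H_{t_0}=5/4+o(1)$;
- $z_{t_0}=\lim_t\hat z_t+o(1)$.

### An entropy bound.

Assign the letters $L$, $R$, $\Lambda$ to the intervals $[0,1/2]$, $(1/2,1]$, $(1,3/2]$. A leaf has an *entry* at time $t$ if it is laminar at time $t-1$ and turbulent at time $t$. In that case Eq. (2) gives $x_t>1-\gamma$. By induction,
$$x_{t+j}+\tfrac34\gamma\le\tfrac74\,3^j\gamma\qquad(1\le j<m),\qquad m=\lfloor\log_3(1/\gamma)\rfloor-1 .$$
Every entry therefore starts the string $RL^{m-1}$. Note that $1/9<3^m\gamma\le1/3$.

Consider words of length $U$ that obey this rule, allowing the last string to be cut off at the end of the word. For such a word $\omega$, define:

- $|\omega|$, the number of turbulent letters;
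- $K$, the number of complete strings $RL^{m-1}$ started by entries;
- $X$, the number of turbulent letters outside the complete or cut strings.

A word is determined by its entry times, by the free letters at its start and after each complete string, and by a possible cut string. Give the word the weight $3^{-|\omega|}(4/3)^X$. Each run of free letters then contributes $\sum_l(8/9)^l=9$, and each complete string at most $9\gamma$. The cut string, present or not, contributes at most $3/2$. Hence

$$\sum_{\omega:\,K=j}3^{-|\omega|}\left(\tfrac43\right)^{X}\le14\,\frac{(81\gamma U)^j}{j!}.\tag{7}$$

Define the reference law $Q(\omega)=3^{-|\omega|}/Z$. Its normalization satisfies $1\le Z\le14e^{81\gamma U}$.

**Lemma 2.** *For $k\ge k_0(\varepsilon)$, the following hold with $C$ depending only on $\varepsilon$.*

*(i) The word of one leaf has relative entropy at most $C(1+\gamma U)$ with respect to $Q$. The $k$ words of a star have relative entropy at most $C(1+\gamma U)k$ with respect to $Q^{\otimes k}$.*

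*(ii) Given the itinerary $\Omega$ of the whole tree at times $0,\dots,U-1$, the vector $(x_U(1),\dots,x_U(k))$ has a log-concave density. Its conditional differential entropy is at least $-C(1+\gamma U)k$.*

*Proof.* The adjacency matrix is the sum of the parent map and its transpose, so its norm is at most $2\sqrt k$. For large $k$, the eigenvalues of $\gamma\Delta$ therefore lie in $[0,(1+\varepsilon)/2]$. Since $\operatorname{tr}\Delta<2N$,
$$\ln\det(I-\gamma\Delta)\ge-\frac{4\gamma N}{1-\varepsilon}.$$

The initial conditions with itinerary $\Omega$ form a convex set. On this set $x_U$ is an affine function of $x_0$, with absolute Jacobian $3^{|\Omega|}\det(I-\gamma\Delta)^U$. Given $\Omega$, the vector $x_U$ is thus uniform on a convex set. Marginals of log-concave densities are log-concave [12], which proves the first claim in (ii).

Write $S$ for entropy. Computing the volume of the image gives

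$$S(x_U|\Omega)-N\ln\tfrac32=-S(\Omega)+\mathbb E|\Omega|\ln3+U\ln\det(I-\gamma\Delta).$$

Let $\Omega'$ be the itinerary of all the leaves. There are at most $N/k$ other cells, so $S(\Omega)\le S(\Omega')+(UN/k)\ln3$. The relative entropy of $\Omega'$ with respect to the product of the laws $Q$ is
$$D=-S(\Omega')+\mathbb E|\Omega'|\ln3+k^n\ln Z .$$
Since $|\Omega|\ge|\Omega'|$, we obtain

$$D+\left[N\ln\tfrac32-S(x_U|\Omega)\right]\le C(1+\gamma U)N .$$

Both terms on the left are nonnegative, and both are superadditive over disjoint groups of cells. All leaves are equivalent under the symmetries of the tree, as are all stars, and $N\le2k^n$. This proves (i) and (ii). ∎

We use the bound through two standard inequalities, in the manner of the entropy method for hydrodynamic limits [13]. (For another use of relative entropy with coupled maps, see Ref. [14].) If a law has relative entropy $D$ with respect to $Q$, then

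$$\mathbb E\varphi\le D+\ln\mathbb E_Qe^{\varphi},\qquad 
\mathbb P(A)\le\frac{D+\ln2}{\ln(1/Q(A))}.\tag{8}$$

From now on words have length $U=3T$. Apply Eqs. (7) and (8) with $\varphi=K+X\ln(4/3)$, and then with $\varphi=\frac12\ln K!$. This gives

$$\mathbb E(K+X)\le C_\varepsilon(1+\tau),\qquad \mathbb E\ln K!\le C.\tag{9}$$

In particular, $K$ is uniformly integrable as $k$ varies.

A leaf is turbulent at most $mK+X$ times up to time $2T$. Hence $\langle F\rangle\le\mathbb E(mK+X)/T+1/k$, and **part (a) follows**.

Next, consider time intervals of length $\eta/\gamma$ contained in $[t_0,5T/2]$. Let $\Gamma(\eta)$ be the largest fraction of the leaves of the star that are turbulent at some time within one such interval.

**Lemma 3.** *$\Gamma(\eta)\to0$ in probability when $k\to\infty$ and then $\eta\to0$.*

*Proof.* A word that is turbulent somewhere in a given interval is of one of two kinds. Either it has $X\ge t_0$, or it contains a complete string whose turbulent run meets the interval. If that run has $l$ free letters, there are at most $\eta/\gamma+m+l+1$ choices for its entry time. The count leading to Eq. (7) bounds the $Q$-probability of such words by
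$$q=C\left[(3/4)^{t_0}+\eta+\gamma m\right].$$
Therefore $Q^{\otimes k}(\Gamma\ge\delta)\le3T\,2^kq^{\delta k}$. Now apply Eq. (8) and Lemma 2(i). ∎

A laminar leaf moves by at most $3\gamma/2$ per step. The oscillation of $H_t$ over any of these intervals is thus at most

$$\tfrac32\left(\Gamma(\eta)+\eta\right).\tag{10}$$

In particular, $H_t$ changes by $o(1)$ over $o(1/\gamma)$ steps. Lemma 3 also gives $H_t\ge1-o(1)$.

Let $K_w$ be the number of entries of a given leaf in $(T,2T]$. Its number of turbulent times in this interval differs from $mK_w$ by at most $X$, plus $m$ for each entry in $(T-m,T]$ or $(2T-m,2T]$. There are at most two such entries, and by Lemma 3 the probability that there is one tends to zero. Thus

$$\Phi=\frac{\mathbb EK_w}{\tau}+o(1).\tag{11}$$

### The two kinds of stars.

For $2/3<\varepsilon<4/5$, fix $H_*\in(5/4,1/\varepsilon)$. Let $\sigma$ be the first time $t\ge t_0$ at which $H_t>H_*$.

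**Lemma 4.** *The following hold with probability tending to one.*

*(i) In a star that is not trapped, the hub is laminar on $[t_0,2T]$, and no leaf has an entry in $(t_0,2T]$.*

*(ii) Let $2/3<\varepsilon<4/5$. In a trapped star, for $t_0\le t\le\min(\sigma,5T/2)$, the hub is turbulent and $y_t=Y(H_t)+o(1)$. Also, $y_t$ stays in a fixed compact subset of $(0,1/2)$.*

*Proof.* (i) While the hub is laminar, Eq. (2) allows no entries. Let $M_t$ be the mean of the $k-o(k)$ leaves that are laminar at time $t_0$. During this period,
$$M_{t+1}=(1-\gamma)M_t+\gamma z_t,\qquad z_{t+1}=(1-\varepsilon)z_t+\varepsilon M_t+o(1).$$
Put $A_t=\max_{t_0\le t'\le t}|M_{t'}-5/4|$. The second equation gives $|z_t-5/4|\le A_t+o(1)$, and the first then gives $A_{t+1}\le A_t+\gamma\,o(1)$. Both $M_t$ and $z_t$ therefore remain $5/4+o(1)$ up to time $2T$.

(ii) Put $e_t=1-z_t-Y(H_t)/3$, so that $e_{t_0}=o(1)$. While $z_t\in(1/2,1]$, Eqs. (3) and (10) give $e_{t+1}=-se_t+o(1)$. Since $s<1$, it follows that $e_t=o(1)$. We have $1-o(1)\le H_t\le H_*+o(1)$, with $Y(H_*)>0$ and $Y(1)=s/(1+s)<1/2$. Hence $z_t$ stays inside $(5/6,1)$, and the induction continues. ∎

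Outside the interval $2/3\le\varepsilon\le4/5$, almost no star is trapped. **Part (b) follows** from Lemma 4(i), Eq. (11) and uniform integrability.

To prove that turbulence lasts, we must keep $H_t$ below $1/\varepsilon$. The trivial bound $H_t\le3/2$ fails to do so precisely when $\varepsilon\ge2/3$. We therefore need the distribution of the values at which leaves become laminar again. These values depend on the positions of the leaves at the small scale $\gamma$.

### Equidistribution at small scales.

Fix $M\ge2$ and $0<\xi_1<\xi_2$. Divide $(1,3/2]$ into intervals $I$ of length $M\gamma$, of which the last may be shorter. For a deterministic time $t\le3T$, define

$$W_I=\sup_{\xi_1\le|\xi|\le\xi_2}\Big|\sum_{i:\,x_t(i)\in I}e^{\mathrm i\xi x_t(i)/\gamma}\Big|.$$

**Lemma 5.** *With $C$ independent of $M$,*
$$\limsup_{k\to\infty}\frac1k\,\mathbb E\sum_IW_I\le C\sqrt{\frac{\ln M}{M}}.$$

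*Proof.* Restricting $\xi$ to a grid of mesh $M^{-2}$ changes $\sum_IW_I$ by at most $k/M$. Let $\mathcal G$ be the set of functions that vanish on $[0,1]$ and equal $\operatorname{Re}(c_Ie^{\mathrm i\xi_Ix/\gamma})$ on each $I$, with $\xi_I$ in the grid and $c_I\in\{\pm1,\pm\mathrm i\}$. Then $\ln|\mathcal G|\le Ck(\ln M)/M$. Up to a factor $\sqrt2$, it is enough to bound $\mathbb E\max_{g\in\mathcal G}\sum_ig(x_t(i))$.

Let $\pi_i$ be the density of $x_t(i)$ given $x_t(1),\dots,x_t(i-1)$ and the itinerary of the tree before time $t$. By Lemma 2(ii) with $U=t$, together with Ref. [12], $\pi_i$ is log-concave. The chain rule gives $\sum_i\mathbb ES(\pi_i)\ge-Ck$.

Every log-concave density on the line satisfies $S(\pi)\le1-\ln\|\pi\|_\infty$ (Ref. [15], Proposition I.2). Since $\|\pi_i\|_\infty\ge2/3$, Markov's inequality shows that the expected number of indices with $\|\pi_i\|_\infty>\gamma^{-1/2}$ is at most $Ck/\ln(1/\gamma)$.

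The integral of $g\in\mathcal G$ over an interval of length $l$ is at most $C(\gamma+l/M)$ in absolute value. The superlevel sets of $\pi_i$ are intervals, so integration over the levels gives
$$\Big|\int g\,\pi_i\Big|\le C\gamma\|\pi_i\|_\infty+\frac CM .$$
Together with $|g|\le1$, this yields $\mathbb E\max_g\sum_i|\int g\,\pi_i|\le Ck/M+o(k)$.

Finally, for each $g$, the differences $g(x_t(i))-\int g\,\pi_i$ are martingale increments, each confined to an interval of length $2$. By the Azuma–Hoeffding bound, the expected maximum over $g$ of their sums is at most $\sqrt{2k\ln|\mathcal G|}$. ∎

### The return to the laminar state.

The *exit value* of a turbulent orbit is its first value above $1$. Let $\mathcal C$ be the convex cone of measures on $(1,3/2]$ whose densities satisfy

$$q(x)\le4\int q,\qquad q(x')\le4q(x)\quad\text{for all }x<x'.\tag{12}$$

**Lemma 6.** *If a point is uniform on $[a,b]$, where $0\le a\le b/3$ and $0<b\le1$, then the law of its exit value under $f$ belongs to $\mathcal C$.*

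*Proof.* Let $q_c$ be the exit density for a uniform point of $[0,c]$. Thus $q_1=2$. The image of the density $\mathbf 1_{[0,c]}$ under $f$ is
$$\tfrac13\mathbf 1_{[0,f(c)]}\ \ \text{if }c\le\tfrac12,\qquad \tfrac23\mathbf 1_{[0,3/2]}-\tfrac13\mathbf 1_{[0,f(c)]}\ \ \text{if }c>\tfrac12 .$$
Iterate this relation. If $c$ never exits, then $q_c=2$. If $c$ exits at step $j$ with value $1+\rho$, then

$$q_c=2\pm\frac1{3^jc}\left(\mathbf 1_{(1,1+\rho]}-2\rho\right).$$

Since $f(x)\le3x$, we always have $3^jc\ge1+\rho$. The minus sign requires an earlier iterate above $1/2$, and in that case $3^jc\ge3/2$. Consequently $4/3\le q_c\le3$. The density $q_c$ has at most one jump, of size at most $2/3$ if upward and at most $1$ if downward.

The exit density for $[a,b]$ is $q=q_b+\alpha(q_b-q_a)$, with $\alpha=a/(b-a)\le1/2$. Hence $1/2\le q<4$. For $x<x'$,
$$q(x')-q(x)\le\tfrac23(1+\alpha)+\alpha\le\tfrac32\le3q(x).\qquad∎$$

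Now let $2/3<\varepsilon<4/5$, and fix $0<\eta\le\min(1/4,\tau/5)$. Divide time into *blocks* $(t_j,t_{j+1}]$, with $t_j=t_0+j\lfloor\eta/\gamma\rfloor\le5T/2$.

Consider the leaves that are laminar at time $t_j$ and have an entry in block $j$. Let $\mu_j$ give mass $1/k$ to the exit value that follows the first such entry of each of them. If a leaf never exits, place its mass at $3/2$.

**Lemma 7.** *On the event that the star is trapped and $\sigma>t_{j+2}$, the bounded-Lipschitz distance from $\mu_j$ to $\mathcal C$ is $o(1)$.*

*Proof.* Laminar leaves all follow the same increasing affine recursion. A leaf with value $x$ at time $t_j$ therefore first enters at time $u$ exactly when $x\in(a_{u-1},a_u]$, where

$$a_{t_j}=1,\qquad a_u-a_{u-1}=\gamma(1-y_{u-1})(1-\gamma)^{-(u-t_j)}.\tag{13}$$

Its value on entry is $1-\gamma(1-y_{u-1})\phi$, with *phase*
$$\phi=\frac{a_u-x}{a_u-a_{u-1}}\in[0,1).$$

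By Lemma 4(ii) and Eq. (10), $y$ changes by $o(1)$ over $o(1/\gamma)$ steps. Fix $M$. Within each interval $I\subset(1,a_{t_{j+1}}]$ of Lemma 5, the points $a_u$ form an arithmetic progression up to errors $o(\gamma)$. Its step is $\gamma\kappa_I$, with $\kappa_I\in[1/2,2]$. On $I$ we thus have
$$\phi\equiv\text{const}-\frac{x}{\gamma\kappa_I}+o(1)\pmod 1,$$
and $y_u$ is constant up to $o(1)$. By Lemma 3, the one interval that contains the endpoint $a_{t_{j+1}}$ contributes only $o(k)$ entries.

For every continuous $\chi$ and every integer $l\ne0$, it follows that

$$\Big|\frac1k\sum_i\chi(y_{u_i})\,e^{2\pi\mathrm il\phi_i}\Big|\le\frac{\|\chi\|_\infty}k\sum_IW_I+o(1),$$

where the sum on the left runs over the leaves counted in $\mu_j$. By Lemma 5, on letting $M\to\infty$ after $k\to\infty$, the left side is $o(1)$.

Pass to a subsequence along which a countable dense family of these limits holds almost surely. By Weyl's criterion, every weak limit of the empirical measure of the pairs $(y_{u_i},\phi_i)$ is then the product of a measure on $[0,1/2]$ and the uniform law on $[0,1)$.

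After an entry the leaf follows the string $RL^{m-1}$, on which Eq. (2) is linear. Summing the geometric series gives

$$x_{u+m}=\theta\left[(1-y_u)\phi+\frac{y_u}2\right]+o(1),\qquad\theta=3^m\gamma\in(1/9,1/3].$$

Every weak limit of the empirical measure of these values is therefore a mixture of uniform laws on intervals $[\theta y/2,\ \theta(1-y/2)]$, with $0\le y\le1/2$ and $1/9\le\theta\le1/3$. These intervals satisfy the hypothesis of Lemma 6.

From then on the leaf follows $f$, with an error $O(\gamma)$ per step. Almost every orbit of $f$ exits in finite time without hitting $1$. Its exit value is then stable under small changes of the starting point and small errors at each step. Hence every weak limit of $\mu_j$ is a mixture of the exit laws of Lemma 6, and belongs to $\mathcal C$. The original subsequence was arbitrary, so the lemma follows. ∎

Call a leaf *regular* if it is laminar at every $t_j$ and has at most one entry in each block. The count in Eq. (7) shows that two entries in a common block have $Q$-probability at most $C\eta$. By Eq. (8), Lemma 3 and the uniform integrability of $K$,

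$$\lim_{\eta\to0}\limsup_{k\to\infty}\ \mathbb E\left[(1+K)\,\mathbf 1_{\rm irregular}\right]=0.\tag{14}$$

### Proof of part (d).

Since $\varepsilon<3/4$, we may take $H_*\in(4/3,1/\varepsilon)$. We show that the probability of a trapped star with $\sigma\le2T$ tends to zero.

Let $t_{J+1}<\sigma$. For $-1\le j<J$, let $\Psi_j$ be the affine map obtained by iterating $x\mapsto(1-\gamma)x+\gamma y_t$ from time $t_{j+1}$ to time $t_J$. Its slope lies between a positive constant and $1$. Also $\Psi_j(1)\le1$ and $\Psi_j(3/2)\le3/2$. Put
$$g(x)=\left(x-\tfrac43\right)\mathbf 1_{x>1}.$$

We first claim that

$$\int g\circ\Psi_j\,d\mu\le0\qquad\text{for every }\mu\in\mathcal C.\tag{15}$$

The part of the image of $\mu$ above $1$ has a density $\tilde q$ on an interval $(1,1+l]$ with $l\le1/2$. This density obeys the second inequality in Eq. (12). Splitting the interval at $1+2l/3$ gives
$$\int\left(x-1-\tfrac{2l}3\right)\tilde q\,dx\le\frac{l^2}{18}\sup_{x>1+2l/3}\tilde q-\frac{2l^2}9\inf_{x<1+2l/3}\tilde q\le0 .$$
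Since $1+2l/3\le4/3$, Eq. (15) follows.

Because $y_t<1$, an orbit of the affine recursion that has fallen to $1$ or below stays there. For a regular leaf we thus have the identity

$$x_{t_J}-\tfrac43=g\big(\Psi_{-1}(x_{t_0})\big)+\sum_{\substack{0\le j<J\\ \text{entry in block }j}}g\big(\Psi_j(x_{t_{j+1}})\big),$$

in which only the last term can be nonzero. In each term of the sum, $x_{t_{j+1}}$ is within $3\eta/2$ of the exit value.

Replace $g$ on $[1,1+\sqrt\eta]$ by its linear interpolant. The resulting function $g_\eta\ge g$ has Lipschitz constant at most $\eta^{-1/2}$. By Eqs. (12) and (15), for $\mu\in\mathcal C$ the integral $\int g_\eta\circ\Psi_j\,d\mu$ is at most $C\sqrt\eta$ times the mass of $\mu$.

Now average the identity over the leaves. Use Lemma 7 for the terms with $j\ge0$. For the first term, use the fact that the uniform law belongs to $\mathcal C$. Simultaneously for all $J$ with $t_{J+1}<\sigma$, this gives

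$$H_{t_J}\le\frac43+\frac Ck\sum_i(1+K_i)\left(\sqrt\eta+\mathbf 1_{i\ \rm irregular}\right)+o(1).$$

By Eqs. (9) and (14), the error tends to zero in probability when $k\to\infty$ and then $\eta\to0$.

Suppose that $\sigma\le2T$. Take the largest $J$ with $t_{J+1}<\sigma$. If there is none, take $J=0$ and use $H_{t_0}=5/4+o(1)$. Then $\sigma\le t_{J+2}$, so Eq. (10) and Lemma 3 give $H_\sigma\le4/3$ up to an error that vanishes in the same limit. This contradicts $H_\sigma>H_*$. Together with Lemma 4, it proves the statement about the hub.

In a trapped star we now have $y_t\le y_+<1/2$ up to time $2T$, for a constant $y_+$. By Eq. (2), no laminar stretch of a leaf lasts more than
$$1+\frac1\gamma\ln\frac{3/2-y_+}{1-y_+}$$
steps, and the logarithm is strictly less than $\ln2$. By Eq. (9), the total turbulent time of the leaf is $o(1/\gamma)$ in probability. At most $K_w+1$ laminar stretches meet $(T,2T]$. Hence $K_w\ge\lfloor\tau/\ln2\rfloor$ with probability tending to one, and Eq. (11) completes the proof. ∎

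### Proof of part (c).

Here the constants in $O(\cdot)$ depend only on $\varepsilon$. Only leaves with $x_{t_0}\le1+O(\tau)$ can be turbulent during $[t_0,3T]$, and the others move by $O(\tau)$. Hence $H_t=5/4+O(\tau)+o(1)$ on this interval. For small $\tau$, a trapped star therefore has $\sigma>5T/2$ and $y_t=y_*+O(\tau)+o(1)$, with probability tending to one.

Apply Eq. (13) starting from time $t_0$. The leaves whose first entry falls in $(T,2T]$ are those that start in an interval of length $(1-y_*)\tau+O(\tau^2)+o(1)$. The limiting density at time $t_0$ is $2$, so their fraction is
$$2(1-y_*)\tau+O(\tau^2)+o(1).$$

Let $K_1=O(\tau)+o(1)$ be the number of first entries in $(t_0,2T]$, divided by $k$. Let $K_2$ be the corresponding number of later entries. Each later entry follows an exit value of at most $1+O(\tau)$. Lemma 7, the first inequality in Eq. (12), and Eq. (14) give
$$K_2\le O(\tau)(K_1+K_2)+o(1).$$
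For small $\tau$, this implies $K_2=O(\tau^2)+o(1)$.

With probability tending to one, stars that are not trapped have no entries in $(t_0,2T]$. By uniform integrability,
$$\mathbb EK_w=2p(1-y_*)\tau+O(\tau^2)+o(1).$$
Equation (11) and Lemma 1 complete the proof. ∎

## IV. Discussion.

The decrease of the critical coupling with ramification, observed in Ref. [4], takes the exact form $\gamma_c\sim2/(3k)$ at large $k$. The constant has a simple origin. At $\varepsilon=2/3$ the effective slope $3(1-\varepsilon)$ of a hub drops below one, and a stable fixed point appears inside the turbulent interval. A hub held at this point drains its leaves and reinjects each of them about once every $1/\gamma$ steps, for about $\log_3(1/\gamma)$ steps each time. Stars sustain activity in a similar way in the contact process on trees [16].

Two features separate this regime from the one-dimensional picture proposed in Ref. [4]. The turbulent fraction is $O((\ln k)/k)$ for every fixed $\varepsilon\in(0,1)$, uniformly in the size of the tree and in the averaging time $T\ge1/\gamma$. In addition, the onset is a jump, so the limiting order parameter obeys no law $(\gamma-\gamma_c)^\beta$ with $\beta>0$.

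Part (d) also supports the absence of collective oscillations reported in Ref. [4]. The fate of each hub is decided by its own initial value. For $n\ge2$, the turbulent fraction of level $n-1$ therefore converges in probability to the constant $p$, uniformly over $(T,2T]$.

The theorem has definite limits. Apart from part (a), it takes $k\to\infty$ before $\tau\to\infty$. It does not determine $\beta$ for the values $k\le5$ simulated in Ref. [4], nor the state at infinite time for fixed $k$. For $3/4\le\varepsilon<4/5$, turbulence is established only for small $\tau$, because the bound $H_t\le4/3+o(1)$ is not sufficient there. Improving that bound to $5/4$ would extend part (d) to the whole window.

The step that allows arbitrarily many reinjections is Lemma 5. It uses the convexity of the sets of constant itinerary to turn a rough entropy bound into equidistribution at small scales. Since it needs no uniform expansion, it may be useful for other piecewise linear lattices with a laminar branch.
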